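\documentclass[12pt]{article}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{divisibility}{Divisibility Condition}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\def\R{{\mathbb{R}}}
\def\Z{{\mathbb{Z}}}
\def\S{{\mathbb{S}}}
\def\extD{\operatorname{ext}_D}

\title{Distinguishing the Line and the Circle One Blank at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A coloring of a set on which a group acts is \emph{distinguishing} if no group
element other than the identity preserves it. Ferrara, Gethner, Hartke, Stolee,
and Wenger proved that a red-blue coloring of all but four points of the real
line can always be completed to a coloring that is distinguishing for the
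isometry group. They proved the same for the circle and for cycles when the four
points satisfy a divisibility condition.

We give a short, self-contained proof of both results from a single lemma about
adding one point to a symmetric set. The lemma also shows that a set of at least
four uncolored points on the circle allows every precoloring to be completed
unless it lies in a square or a regular pentagon. This recovers Lombardi's exact
values for the distinguishing extension numbers of the circle and of cycles.

\medskip\noindent
{\bf Keywords:} Distinguishing Coloring, Precoloring Extension, Dihedral Group.
\end{abstract}

\section{Introduction}

Let a group $\Gamma$ act faithfully on a set $X$. A coloring of $X$ is
\emph{distinguishing} if every non-identity element of $\Gamma$ sends some point
to a point of another color. The fewest colors in such a coloring is the
\emph{distinguishing number} $D(X)$. Albertson and Collins \cite{AC} defined
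this parameter for graphs, and Tymoczko \cite{T} carried it over to group
actions. Since many different actions have $D(X)=2$, it is natural to ask how
much of a distinguishing coloring can be dictated in advance.

\subsection{Extending Precolorings}

Ferrara, Gethner, Hartke, Stolee, and Wenger \cite{FGHSW} made this question
precise. Given a set $W\subseteq X$ of \emph{blanks}, a \emph{precoloring}
assigns one of $D(X)$ colors to each point outside $W$. Call $W$ a \emph{fixing
set} if only the identity fixes all of its points. The \emph{distinguishing
extension number} $\extD(X)$ is the least $m$ such that, whenever the blanks
form a fixing set of size at least $m$, every precoloring has a distinguishing
extension with the same $D(X)$ colors available.

The main results of \cite{FGHSW} are that $\extD(\R)=4$, that $\extD(C_n)=4$
when $n$ has no prime factor below $7$, and that
$\extD(C_n)\le\extD(\S^1)\le16$ for all $n\ge3$. They are derived from one
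theorem on sets of four blanks. Its proof counts forbidden extensions, selects
an extension by three extremal criteria, modifies it, and compares the orbits of
two translations. Lombardi \cite{L} later found $\extD(\S^1)$ and $\extD(C_n)$
exactly, as conjectured in \cite{FGHSW}, by reusing that proof and treating
further configurations of blanks one by one. We know of no other proofs of these
results.

Here we replace these arguments by one lemma, and we assume no result from
either paper. Section~\ref{sec:prelim} states the theorems, and
Section~\ref{sec:overview} describes the method and what it owes to
\cite{FGHSW}. The lemma is proved in Section~\ref{sec:blank} and applied in
Section~\ref{sec:proofs}. Section~\ref{sec:future} poses a problem about the
plane.

\section{Preliminaries and Main Results}\label{sec:prelim}

Throughout, $X$ is one of the additive groups $\R$, $\S^1=\R/\Z$, or
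$C_n=\frac1n\Z/\Z$ with $n\ge3$. The group $\Gamma$ consists of the
\emph{translations} $x\mapsto x+d$ and the \emph{reflections} $x\mapsto t-x$,
where $d,t\in X$. Two distinct reflections compose to a nontrivial translation.

The only non-identity element of $\Gamma$ that fixes a point $u$ is
$\tau_u:x\mapsto 2u-x$, and $\tau_u\tau_v$ is the translation by $2(u-v)$. Thus
a reflection fixes at most two points. If it fixes two, then $X\ne\R$ and the
points are \emph{antipodal}, that is, they differ by $\frac12$. In particular,
any three points form a fixing set. A \emph{regular $m$-gon} in $X$ is a coset
of a subgroup of order $m$. An element of $\Gamma$ that maps one of its points
into it preserves it.

A \emph{symmetry} of $S\subseteq X$ is an element $\gamma\in\Gamma$ with
$\gamma(S)=S$, and $S$ is \emph{symmetric} if it has a symmetry other than the
identity. If a red-blue coloring is not distinguishing, then both color classes
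are symmetric, and conversely. For $m\ge6$, the set
\[
T_m=\left\{0,\tfrac1m,\tfrac3m\right\}
\]
is not symmetric, because its three pairwise distances differ. Hence $D(X)=2$
for $\R$, $\S^1$, and $C_n$ with $n\ge6$. From now on, colorings use red and
blue. The lower bounds come from the following examples, which go back to
\cite{FGHSW}.

\begin{proposition}\label{prop:lower}
Suppose that $W=\{-e,0,e\}$ with $2e\ne0$, or that $W$ lies in a square or a
regular pentagon in $X$. If $X\setminus W$ is colored blue, then no extension is
distinguishing.
\end{proposition}

\begin{proof}
The set $\{x,y\}$, where $x=y$ is allowed, is preserved by the reflection
$z\mapsto x+y-z$, and $\{-e,0,e\}$ is preserved by $\tau_0$. This settles the
first case. In the second, one color appears at most twice on the polygon, so
that color class of the polygon is preserved by a reflection of the above form
with $x,y$ in the polygon. This reflection preserves the polygon, and hence the
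red set.
\end{proof}

The first two theorems are Theorems 1 and 7 of \cite{FGHSW}.

\begin{theorem}\label{thm:line}
$\extD(\R)=4$.
\end{theorem}

On the line, then, four blanks need no further hypothesis. On the circle and on
cycles, \cite{FGHSW} imposes the following one.

\begin{divisibility}
No two blanks differ by $i/k$ with $1\le i<k\le5$.
\end{divisibility}

\begin{theorem}\label{thm:div}
Let $X$ be $\S^1$ or $C_n$. If $W\subseteq X$ has four points and satisfies the
Divisibility Condition, then every precoloring of $X\setminus W$ has a
distinguishing extension.
\end{theorem}

With a little more work, the same method gives a complete answer.

\begin{theorem}\label{thm:sharp}
Let $X$ be $\S^1$ or $C_n$, and let $W\subseteq X$ with $|W|\ge4$. Every
precoloring of $X\setminus W$ has a distinguishing extension if and only if $W$
lies in neither a square nor a regular pentagon.
\end{theorem}

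The proposition in the introduction of \cite{L} gives this for five blanks, and
for four blanks in distinct orbits of the rotation of order $5$.
Theorem~\ref{thm:sharp} removes the restriction on orbits. It yields Lombardi's
values \cite[Theorem 1]{L}, and with them the remaining main results of
\cite{FGHSW}.

\begin{corollary}\label{cor:values}
We have $\extD(\S^1)=6$ and, for $n\ge6$,
\[
\extD(C_n)=\begin{cases}
6&\text{if }5\mid n,\\
5&\text{if }4\mid n\text{ and }5\nmid n,\\
4&\text{otherwise.}
\end{cases}
\]
Moreover, $\extD(C_n)\le\extD(\S^1)$ for all $n\ge3$.
\end{corollary}

\section{Overview of the Method}\label{sec:overview}

Suppose that a precoloring has no distinguishing extension. Color all blanks
blue, and then turn one blank at a time red. We show that all of these colorings
can be symmetric only if the red set, with at most one point deleted, is
preserved by the reflection about every blank. The same holds for the blue set.
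The blanks and the deleted points therefore form a finite set preserved by all
of these reflections, which is impossible on the line and very restrictive on
the circle.

The main tool is the following notion. For $d\ne0$, a point $x\in S$ is
\emph{$d$-isolated} in $S$ if $x+d\notin S$ and $x-d\notin S$. Every
$\gamma\in\Gamma$ maps $\{x-d,x+d\}$ onto $\{\gamma(x)-d,\gamma(x)+d\}$, so
\begin{center}
\emph{every symmetry of $S$ permutes the $d$-isolated points of $S$.}
\end{center}

We take one idea from \cite[Section 3]{FGHSW}: reflections preserving two
colorings that differ at one point compose to a translation that almost
preserves both. It appears as \eqref{eq:shift} below. Points colored differently
from both neighbors along a translation also occur in \cite{FGHSW}, where they
serve to exclude the half-turn. We use them to locate the image of a newly
colored blank under an arbitrary symmetry. As a result, there is no second
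translation to compare with the first, and no extremal choice to make.

\section{Adding a Single Blank}\label{sec:blank}

Say that a reflection $\tau$ \emph{splits} a set $U$ if $U$ meets at least two
of the two-element orbits of $\tau$. This holds, for instance, if $\tau$ moves
three points of $U$.

\begin{lemma}\label{lem:key}
Let $S$ and $U$ be disjoint subsets of $X$. Suppose that $S$ and all the sets
$S\cup\{u\}$ with $u\in U$ are symmetric, and that every reflection preserving
$S$ splits $U$. Then there is a set $S'\subseteq S$ with $|S\setminus S'|\le1$
that is preserved by $\tau_u$ for every $u\in U$.
\end{lemma}

\begin{proof}
For $u\in U$, choose a non-identity symmetry $\gamma_u$ of $S\cup\{u\}$ and let
$p_u=\gamma_u(u)$. Note that if $p_u=u$, then $\gamma_u=\tau_u$, and so $\tau_u$
preserves $S$.

If $S+d=S$ for some $d\ne0$, then $u$ is the only $d$-isolated point of
$S\cup\{u\}$. Hence $p_u=u$ for every $u\in U$, and we take $S'=S$.

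Otherwise, $S$ has exactly one non-identity symmetry, a reflection $\tau$. Let
$M$ be the set of points of $U$ moved by $\tau$, and let $u\in M$. Since
$\tau_u\ne\tau$, we have $p_u\ne u$. Thus $p_u\in S$ and
$\gamma_u(S)=(S\setminus\{p_u\})\cup\{u\}$. One of $\gamma_u$ and $\gamma_u\tau$
is a translation, say by $d$, and both send $S$ to the same set. This gives the
first of the identities
\begin{equation}\label{eq:shift}
S+d=(S\setminus\{p_u\})\cup\{u\},\qquad
S-d=(S\setminus\{\tau(p_u)\})\cup\{\tau(u)\},
\end{equation}
and applying $\tau$ gives the second. Here $d\neq0$, because $u\notin S$.

Take any $v\in M\setminus\{u,\tau(u)\}$; there is one because $\tau$ splits $U$.
By \eqref{eq:shift}, $v$ lies in neither $S+d$ nor $S-d$, so $v$ is $d$-isolated
in $S\cup\{v\}$. Hence so is its image $p_v$. As $v\in M$, the point $p_v$
belongs to $S$, but it belongs to neither $S+d$ nor $S-d$. Now \eqref{eq:shift}
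forces
\[
p_v=p_u=\tau(p_u).
\]
This holds for all $u,v\in M$ in different orbits of $\tau$, and $M$ meets at
least two orbits. Therefore $p_u$ is the same point $p$ for all $u\in M$, and
$\tau=\tau_p$.

Let $S'=S\setminus\{p\}$, which is preserved by $\tau$. If $u\in U\setminus M$,
then $\tau_u=\tau$. If $u\in M$, take $d$ as in \eqref{eq:shift}. Since
$p\notin S-d$, we have $p+d\in(S+d)\setminus S=\{u\}$. Thus
$S'+d=(S+d)\setminus\{u\}=S'$. So $S'$ is preserved by $\tau_u=\tau_{p+d}$,
which is $\tau_p$ followed by the translation by $2d$.
\end{proof}

\section{Proofs of the Theorems}\label{sec:proofs}

\subsection{The Line and the Divisibility Condition}

\begin{proof}[Proof of Theorems~\ref{thm:line} and~\ref{thm:div}]
Proposition~\ref{prop:lower} gives $\extD(\R)\ge4$. Surplus blanks can be
colored arbitrarily, so in both theorems it remains to treat $|W|=4$. Suppose
that a precoloring, with red set $R$ and blue set $B$, has no distinguishing
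extension. Then $R$, $B$, $R\cup\{w\}$, and $B\cup\{w\}$ are symmetric for every
$w\in W$, since each is a color class of an extension.

No two blanks are antipodal, so every reflection moves at least three blanks and
hence splits $W$. Lemma~\ref{lem:key}, applied to $R$ and to $B$ with $U=W$,
gives subsets $R'$ and $B'$. The set
\[
Y=X\setminus(R'\cup B')
\]
contains $W$, has at most six points, and is preserved by $\tau_w$ for all
$w\in W$. For distinct blanks $u$ and $v$, it is therefore preserved by the
nontrivial translation $\tau_u\tau_v$, whose order must then be at most $6$.

On the line there is no such translation. On the circle or a cycle, some power
of it has order $2$, $3$, or $5$. This power has at most three orbits on $Y$, so
two of the four blanks share an orbit, contrary to the Divisibility Condition.
\end{proof}

This completes the proof of the two theorems from \cite{FGHSW}. It shows
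slightly more: the distinguishing extension can be chosen so that at least three
of the four blanks receive the same color.

\subsection{Arbitrary Blanks on the Circle}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Necessity is Proposition~\ref{prop:lower}. Conversely, let $W$ lie in neither a
square nor a regular pentagon. If $|W|>6$, color all but six blanks arbitrarily,
so we may assume that $W$ is finite. Suppose again that a precoloring with color
classes $R$ and $B$ has no distinguishing extension.

\medskip\noindent
\emph{Step 1: There are sets $R'\subseteq R$ and $B'\subseteq B$, each omitting
at most one point, that are preserved by $\tau_w$ for all $w\in W$.}

By symmetry it suffices to treat $R$. Lemma~\ref{lem:key} applies directly
unless some reflection preserving $R$ fails to split $W$. In that case $W$
consists of two fixed points and one two-element orbit of this reflection. After
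a translation, $R=-R$ and $W=\{0,\frac12,y,-y\}$, where $y\ne\pm\frac14$ because
$W$ is not a square.

Let $S=R\cup\{y\}$ and $U=\{0,\frac12,-y\}$. A reflection preserving $S$ is not
$\tau_0$, so it moves both $0$ and $\frac12$. If it interchanges them, then it
is $x\mapsto\frac12-x$, which also moves $-y$. Either way it splits $U$. The set
$S'$ given by Lemma~\ref{lem:key} is preserved by $\tau_0$ and does not contain
$-y$, so it does not contain $y$. Hence $S'=R$. Thus $R$ is preserved by
$\tau_0=\tau_{1/2}$, by $\tau_{-y}$, and by $\tau_y=\tau_0\tau_{-y}\tau_0$, and
we take $R'=R$.

\medskip\noindent
\emph{Step 2: The set $Y=X\setminus(R'\cup B')$ is a regular $m$-gon with
$m\ge6$.}

The set $Y$ consists of $W$ and at most two other points, and every $\tau_w$
with $w\in W$ preserves it. Call $z\in Y$ \emph{uneven} if the arcs from $z$ to
its two neighbors in $Y$ have different lengths. A reflection preserving $Y$
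permutes the uneven points and fixes none of them. So no blank is uneven, and
there are at most two uneven points. If $z$ were one, then $\tau_w(z)=2w-z$
would be the other for every $w\in W$. All the reflections $\tau_w$ would
coincide, although a reflection fixes at most two points. Hence $Y$ is a regular
$m$-gon, and $m\ge6$ by the hypothesis on $W$.

\medskip\noindent
\emph{Step 3: Some extension is distinguishing.}

Choose distinct $p,q\in Y$ with $Y\cap R\subseteq\{p\}$ and
$Y\cap B\subseteq\{q\}$. Since $T_m$ is not symmetric, some $x\in T_m$ has
$x+q-p\notin T_m$. The translate $T=T_m+p-x$ lies in $Y$ and contains $p$ but
not $q$, so $R'\cup T$ is the red set of an extension.

Choose blanks $u,v$ with $d=2(u-v)\ne0$. The translation by $d$ preserves $R'$
and $Y$, but not $T$. Hence the red points $z$ for which $z+d$ or $z-d$ is blue
form a nonempty subset of $Y$. A symmetry of $R'\cup T$ permutes these points,
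so it preserves the polygon $Y$. It therefore preserves $T$ and is the identity.
This contradicts our assumption.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:values}]
The circle contains a regular pentagon, and $C_n$ contains a regular $m$-gon
exactly when $m\mid n$. So Proposition~\ref{prop:lower} gives the lower bounds
and Theorem~\ref{thm:sharp} gives the upper bounds. The last assertion follows
from these values when $n\ge6$, and from the trivial bound $\extD(C_n)\le n$
when $n\le5$.
\end{proof}

\section{Future Work}\label{sec:future}

Lombardi \cite{L} showed that the distinguishing extension number is infinite
for $\R^k$ with $k\ge3$ and for $\S^k$ with $k\ge2$, and finite for the
orientation-preserving isometries of $\R^2$. For the full isometry group of the
plane, the value $7$ is conjectured in \cite{FGHSW}. Our argument does not apply
there, since a planar isometry need not preserve the pairs of points that differ
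by a given vector.

\begin{problem}
Find an analogue of Lemma~\ref{lem:key} for the isometries of $\R^2$.
\end{problem}

\end{document}
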